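# When almost all designs are almost decomposable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all parameters for which almost all $(q,r,\lambda)$-designs can be almost entirely split into $(q,r',\lambda')$-designs. This answers the asymptotic form of a question of Ferber and Kwan. There is a phase transition: for example, a random triple system of index $\lambda\ge2$ almost decomposes into Steiner triple systems if and only if $\lambda\ge12$. For $r=1$ we prove an exact result, which determines when a random regular hypergraph of fixed degree is resolvable.

## 1 Introduction

Soon after Kirkman posed his schoolgirl problem, Sylvester asked whether the walks could continue for thirteen weeks without any three girls sharing a row twice. Both problems ask for a highly regular set system to be split into smaller ones of a similar kind.

A *$(q,r,\lambda)$-design* of order $n$ is a set of $q$-subsets of $[n]$, called *blocks*, such that every $r$-subset lies in exactly $\lambda$ blocks. We call $\lambda$ the *index*. Replacing "exactly" by "at most" defines a *partial* design. Thus Steiner triple systems are $(3,2,1)$-designs, regular hypergraphs are $(q,1,\lambda)$-designs, and perfect matchings are $(q,1,1)$-designs. A design is *resolvable* if it splits into perfect matchings.

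Kwan [14] proved that almost all Steiner triple systems of order $3 \bmod 6$ have a perfect matching. Ferber and Kwan [10] proved that almost all are almost resolvable, and conjectured that almost all are resolvable. Bowtell and Montgomery [2] proved the analogue for Latin squares, and the conjecture itself was recently confirmed by Hou and Zhang [11] (see also [21]). Ferber and Kwan ended their paper with a much broader problem.

**Question 1.1.** For which parameters does a typical $(q,r,\lambda)$-design decompose into $(q,r',\lambda')$-designs of the same order?

For $r'\le r$, every $(q,r,\lambda)$-design is a $(q,r',\Lambda)$-design, where $\Lambda=\lambda\binom{n-r'}{r-r'}/\binom{q-r'}{r-r'}$. Call it *$\varepsilon$-almost decomposable* if all but an $\varepsilon$-fraction of its blocks can be partitioned into $\Lambda/\lambda'$ partial $(q,r',\lambda')$-designs. Call $n$ *admissible* if $\binom{q-i}{r-i}$ divides $\lambda\binom{n-i}{r-i}$ for $0\le i<r$, the same holds for $(q,r',\lambda')$, and $\lambda'$ divides $\Lambda$.

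**Theorem 1.2.** *Fix $q>r\ge r'\ge1$ and $\lambda,\lambda'\ge1$, and let $K=\binom qr$. Let $\mathbf G$ be a uniformly random $(q,r,\lambda)$-design of admissible order $n$. Suppose that $r'<r$, or that $r'=r$ and $m=\lambda/\lambda'$ satisfies*
$$\left(\frac{\lambda!}{(\lambda'!)^m}\right)^{K}\ \ge\ m^{(K-1)\lambda}.\tag{1}$$
*Then a.a.s. $\mathbf G$ is $o(1)$-almost decomposable. In every other case there is $\varepsilon>0$ such that, with probability $1-e^{-\Omega(n^r)}$, $\mathbf G$ is not $\varepsilon$-almost decomposable.*

For example, for $\lambda\ge2$, random triple systems almost split into Steiner triple systems precisely when $\lambda\ge12$. For $(4,3,\lambda)$-designs and Steiner quadruple systems the threshold is $42$. Below the threshold, Question 1.1 has a negative answer.

The case $r'<r$ follows quickly from a theorem of Pippenger and Spencer [18]. The substance of Theorem 1.2 is the case $r'=r$. Here each constraint involves only $\lambda$ blocks, so nibble arguments do not apply. We prove the stronger statement that a random design is essentially a union of independent random designs.

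**Theorem 1.3.** *Suppose that $r'=r$ and (1) holds. Let $\mathbf G_1,\dots,\mathbf G_m$ be independent uniformly random $(q,r,\lambda')$-designs of order $n$. They can be coupled with $\mathbf G$ so that a.a.s. their multiset union differs from $\mathbf G$ in $o(n^r)$ blocks.*

This is a counterpart of the decomposition theorems for random regular graphs (see [12, Section 9.5]), to which Ferber and Kwan pointed when posing their question. For $r=1$ we can remove the error term.

**Theorem 1.4.** *Fix $q\ge3$ and $\lambda=m\lambda'$ with $m\ge2$. Let $\mathbf G$ be a uniformly random $\lambda$-regular $q$-graph on $[n]$, where $q$ divides $\lambda'n$. If (1) fails, then a.a.s. $\mathbf G$ does not decompose into $\lambda'$-regular spanning subgraphs. If (1) holds, then a.a.s. it does. Moreover, $\mathbf G$ is then contiguous to a union of $m$ independent uniformly random $\lambda'$-regular $q$-graphs, conditioned to be edge-disjoint.*

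In particular, $\mathbf G$ is a.a.s. resolvable if and only if $(\lambda!)^q\ge\lambda^{(q-1)\lambda}$. The threshold for a single perfect matching was found by Cooper, Frieze, Molloy and Reed [8]; for edge-colouring dense random 3-graphs see [6]. We stress that for $r\ge2$ our positive results are asymptotic: we do not obtain exact decompositions.

The precise location of the threshold comes from a sharp entropy inequality. Call a word in $[m]^{m\ell}$ *balanced* if every letter occurs $\ell$ times.

**Theorem 1.5.** *Let $m\ge2$ and $\ell\ge1$. Every random balanced word $\mathbf X\in[m]^{m\ell}$ satisfies*
$$H(\mathbf X)\le\kappa_m\sum_{i=1}^{m\ell}H(\mathbf X_i),\qquad\text{where}\quad\kappa_m=\frac{\log\big((m\ell)!/(\ell!)^m\big)}{m\ell\log m}.$$

Equality holds for the uniform distribution. The case $\ell=1$ is due to Bristiel and Caputo [3], who sharpened an inequality of Carlen, Lieb and Loss [4]. The case $m=2$ is essentially dual to a bound on additive energies due to de Dios Pont, Greenfeld, Ivanisvili and Madrid [9].

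Our approach is an entropic second moment method. For $r\ge2$ there is no configuration model in which to compute, and two decompositions of a design may be correlated in different ways in different places. We handle the latter problem by conditioning on the colour counts at all $r$-sets meeting a small set of points, after which Theorem 1.5 can be applied at each $r$-set separately.

### 1.1 Structure of the paper

Section 2 compares random designs with a greedy process and shows that designs of nearly maximum entropy can be coupled. Section 3 states our key counting lemma and deduces Theorems 1.2 and 1.3. We prove Theorem 1.5 in Section 4, the counting lemma in Section 5, and Theorem 1.4 in Section 6. Section 7 contains open problems.

### 1.2 Notation

Asymptotics are as $n\to\infty$ through admissible values, with the other parameters fixed, and "a.a.s." means with probability $1-o(1)$. Two models are *contiguous* if the same events hold a.a.s. in both. Logarithms are natural, $H$ is Shannon entropy, and random objects are usually in bold.

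When $r'=r$ we write $\ell=\lambda'$, so $\lambda=m\ell$. We assume $m\ge2$, as $m=1$ is trivial. The letters $v$ and $e$ range over $r$-subsets and $q$-subsets of $[n]$, respectively. Put
$$N=\binom nr,\qquad Q=\binom nq,\qquad \Delta=\binom{n-r}{q-r},\qquad M=\frac{\lambda N}K,\qquad\gamma=K\kappa_m-(K-1).$$
A design has $M$ blocks, $\lambda Q=M\Delta$, and condition (1) says that $\gamma\ge0$.

## 2 Random designs via a removal process

We use the following theorem of Keevash [13].

**Theorem 2.1.** *Subject to the divisibility conditions, the number $D_\lambda$ of $(q,r,\lambda)$-designs of order $n$ is*
$$(\lambda!)^{-N}\big((1+o(1))(\lambda/e)^{K-1}\Delta\big)^{\lambda N/K}.$$

Put $L=M\log(\lambda^KQ)-KM-N\log\lambda!$. Applying Theorem 2.1 with indices $\lambda$ and $\ell$ gives
$$\log(M!\,D_\lambda)=L+o(N),\qquad\log(M!\,D_\ell^m)=L+\gamma M\log m+o(N).\tag{2}$$

It is convenient to order and colour the blocks, and to allow repetitions.

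**Definition 2.2.** For a finite set $\Sigma$, a *$\Sigma$-list* is a sequence $(e_1,\sigma_1),\dots,(e_M,\sigma_M)$ with each $\sigma_j\in\Sigma$, such that every $v$ lies in $e_j$ for exactly $\lambda$ indices $j$. When $|\Sigma|=1$ we just say *list*. The *profile* of a sequence of such pairs is the array
$$x_{v,\sigma}=|\{j:v\subseteq e_j,\ \sigma_j=\sigma\}|.$$
A random $\Sigma$-list is *exchangeable* if reordering its terms preserves its law.

Consider the greedy process which chooses each term with probability proportional to the product of the remaining demands at its $r$-subsets. The next lemma bounds the entropy of a random list, and shows that a list nearly attaining the bound follows this process. It is in the spirit of the entropy bounds of Radhakrishnan [19] and Linial and Luria [15], and of Kwan's comparison with triangle removal [14].

**Lemma 2.3.** *Fix $\Sigma$ and $C\ge1$. There is $C'>0$ such that the following holds. Let $\mathbf B$ be an exchangeable random $\Sigma$-list with fixed profile $x$, let $w(e,\sigma)\in[1/C,C]$ be weights, and put*
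$$W=Qn^{-1/2}+\sum_{e,\sigma}w(e,\sigma)\prod_{v\subseteq e}x_{v,\sigma}.$$
*For $1\le i\le M$, let $\mathbf x^i$ be the profile of the last $i$ terms, and let $P_i$ be the conditional law of term $M-i+1$ given the earlier terms. Define*
$$a_i=(i/M)^K+C'n^{-1/2},\qquad u_i(e,\sigma)=\frac{w(e,\sigma)\prod_{v\subseteq e}\mathbf x^i_{v,\sigma}}{a_iW},\qquad\delta_i=\mathbb E\|P_i-u_i\|_1.$$
*Then, uniformly in $\mathbf B$, $x$ and $w$,*
$$H(\mathbf B)+\frac14\sum_i\delta_i^2\le M\log W-KM-\sum_{v,\sigma}\log x_{v,\sigma}!-\mathbb E\sum_j\log w(\mathbf B_j)+o(N).$$

*Proof.* Condition on the multiset of terms of $\mathbf B$, so that their order is uniformly random. Only $O(Mn^{q-r-1})=O(Q/n)$ sets $e$ share more than $r$ points with some block. For any other $e$, no block contains two $r$-subsets of $e$. Thus $\prod_{v\subseteq e}x_{v,\sigma}$ counts certain $K$-tuples of distinct terms, each of which lies among the last $i$ terms with probability at most $(i/M)^K$. For suitable $C'$ it follows that $\mathbb E\|u_i\|_1\le1$.

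For $s,t\ge0$ we have $s\log(s/t)\ge(\sqrt s-\sqrt t)^2+s-t$. Summing over $(e,\sigma)$ gives
$$\mathbb E\sum P_i\log\frac{P_i}{u_i}\ \ge\ \mathbb E\sum\big(\sqrt{P_i}-\sqrt{u_i}\big)^2\ \ge\ \frac{\delta_i^2}4.$$
The second inequality follows from Cauchy–Schwarz, since $\mathbb E\sum(\sqrt{P_i}+\sqrt{u_i})^2\le4$. As $u_i$ is determined by the first $M-i$ terms, the chain rule yields
$$H(\mathbf B)+\frac14\sum_i\delta_i^2\le-\mathbb E\sum_i\log u_i(\mathbf B_{M-i+1}).$$
On the right, each pair $(v,\sigma)$ contributes the factors $x_{v,\sigma},\,x_{v,\sigma}-1,\dots,1$ to the numerators. Finally,
$$\sum_i\log a_i=M\int_0^1K\log t\,dt+o(M)=-KM+o(N).\qquad\square$$

### 2.1 A coupling lemma

For $|\Sigma|=1$ and $w\equiv1$, the bound in Lemma 2.3 is $L+o(N)$. Call a random list *good* if it is exchangeable and has entropy at least $L-o(N)$. A sequential coupling, as used by Marton [16] for product measures, shows that all good lists are essentially the same.

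**Lemma 2.4.** *Any two good random lists can be coupled so that they differ in $o(N)$ positions in expectation.*

*Proof.* Use the notation of Lemma 2.3 with $w\equiv1$, marking the second list with primes. Goodness gives $\sum_i(\delta_i^2+\delta_i'^2)=o(N)$, so $\sum_i(\delta_i+\delta_i')=o(N)$ by Cauchy–Schwarz.

Reveal the lists together, coupling their conditional laws optimally at each step. Let $d_j$ be the expected number of disagreements in the first $j$ positions, and put $i=M-j$. Then $\mathbb E\|\mathbf x^i-\mathbf x'^i\|_1\le2Kd_j$. Since each $v$ lies in $\Delta$ sets $e$,
$$\|u_i-u_i'\|_1\le\frac{\lambda^{K-1}\Delta\,\|\mathbf x^i-\mathbf x'^i\|_1}{(i/M)^K\lambda^KQ}=\Big(\frac Mi\Big)^K\frac{\|\mathbf x^i-\mathbf x'^i\|_1}M.$$
Fix $\eta>0$. As long as $i\ge\eta M$, the triangle inequality gives
$$d_{j+1}\le\Big(1+\frac{K\eta^{-K}}M\Big)d_j+\frac{\delta_i+\delta_i'}2.$$
Hence $d_M\le\exp(K\eta^{-K})\cdot o(N)+\eta M$. This suffices, as $\eta$ is arbitrary. $\square$

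## 3 A sufficient property for decomposing

In view of Lemma 2.4, we want to show that a randomly ordered union of independent designs is good. This could only fail if the union typically had too many decompositions, so we count designs equipped with two decompositions.

Call an $[m]$-list *balanced* if its profile is identically $\ell$. Call an $[m]^2$-list *doubly balanced* if keeping either coordinate of the colours gives a balanced $[m]$-list.

**Lemma 3.1.** *If $\gamma\ge0$, then there are at most $\exp\big(L+2\gamma M\log m+o(N)\big)$ doubly balanced lists.*

We prove this in Section 5. First we deduce the main results.

*Proof of Theorem 1.3.* Give the blocks of $\mathbf G_a$ colour $a$, and order all $M$ coloured blocks at random. Let $\mathbf B'$ be the resulting list of blocks and $\mathbf c$ the sequence of colours. By (2),
$$H(\mathbf B',\mathbf c)=L+\gamma M\log m+o(N).$$
Let $\mathbf c'$ be a conditionally independent copy of $\mathbf c$ given $\mathbf B'$. Then $(\mathbf B',\mathbf c,\mathbf c')$ is doubly balanced, so Lemma 3.1 gives
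$$H(\mathbf B')=2H(\mathbf B',\mathbf c)-H(\mathbf B',\mathbf c,\mathbf c')\ge L-o(N).$$
Thus $\mathbf B'$ is good. By (2), so is a random ordering $\mathbf B$ of $\mathbf G$. Couple $\mathbf B$ and $\mathbf B'$ by Lemma 2.4, sample $\mathbf c$ given $\mathbf B'$, and apply Markov's inequality. $\square$

*Proof of Theorem 1.2.* Suppose first that $r'<r$. Form an auxiliary hypergraph on the $r'$-sets, in which each block gives an edge consisting of its $r'$-subsets. It is $\Lambda$-regular with $\Lambda\to\infty$, and its codegrees are $O(\Lambda/n)$. By [18], a $\Lambda$-regular hypergraph of fixed uniformity with codegrees $o(\Lambda)$ splits into $(1+o(1))\Lambda$ matchings. Keep the $\Lambda$ largest, and merge them in groups of $\lambda'$.

If $r'=r$ and $\gamma\ge0$, use the coupling of Theorem 1.3. All but $o(N)$ blocks of $\mathbf G$ lie in some $\mathbf G_a$, and we assign each of them to one such $a$.

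Finally, suppose that $r'=r$ and $\gamma<0$. Given an $\varepsilon$-almost decomposable design, colour its $m$ partial designs with the elements of $[m]$, and colour the remaining blocks arbitrarily. If $v$ lies in no remaining block, then $x_{v,a}=\ell$ for every $a$. This accounts for all but $\lambda\varepsilon N$ sets $v$.

There are at most $\exp(O(\sqrt\varepsilon)N)$ such profiles. For each of them, taking $w\equiv1$, we have
$$W\le(m\ell^K+O(\varepsilon)+o(1))Q,\qquad\sum_{v,a}\log x_{v,a}!\ge mN\log\ell!-O(\varepsilon N).$$
Apply Lemma 2.3 to a uniformly random $[m]$-list with each such profile. The logarithm of the total number of these lists is at most
$$M\log(m\ell^KQ)-KM-mN\log\ell!+O(\sqrt\varepsilon)N+o(N)=L+\gamma M\log m+O(\sqrt\varepsilon)N+o(N).$$
Each design has $M!$ orderings. By (2), for small $\varepsilon$ the proportion of $\varepsilon$-almost decomposable designs is therefore $e^{-\Omega(N)}$. $\square$

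## 4 The entropy of balanced words

In this section we prove Theorem 1.5 by revealing the positions of one letter at a time. Let $f(t)=t\log(1/t)$ and $h(t)=f(t)+f(1-t)$.

### 4.1 A single letter

For $0<t\le1$ define
$$\varphi_\ell(t)=\frac t\ell\log\binom{\ell/t}\ell=\frac t\ell\sum_{i=0}^{\ell-1}\log\frac{\ell-it}{t(\ell-i)},$$
and put $\varphi_\ell(0)=0$. This function is continuous and vanishes at $1$. It is concave, because
$$\varphi_\ell''(t)=-\frac1{t\ell}\sum_{i=0}^{\ell-1}(1-it/\ell)^{-2}.\tag{3}$$
The next argument resembles the entropic approach to the Kruskal–Katona theorem of Chao and Yu [5].

**Lemma 4.1.** *Let $\mathbf S$ be a random $\ell$-subset of a finite set, and let $p_j=\Pr(j\in\mathbf S)$. Then $H(\mathbf S)\le\sum_j\varphi_\ell(p_j)$.*

*Proof.* For $\ell=1$ this is an equality. For $\ell\ge2$, let $\mathbf y$ be a uniformly random element of $\mathbf S$. Computing $H(\mathbf S,\mathbf y)$ in two ways gives
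$$H(\mathbf S)=\frac1\ell\sum_jf(p_j)+H(\mathbf S-\mathbf y\mid\mathbf y).$$
The event $\mathbf y\ne j$ has probability $1-p_j/\ell$. Given this event, $j\in\mathbf S-\mathbf y$ with probability $p_j(\ell-1)/(\ell-p_j)$. By induction and concavity,
$$H(\mathbf S-\mathbf y\mid\mathbf y)\le\sum_j\Big(1-\frac{p_j}\ell\Big)\varphi_{\ell-1}\Big(\frac{p_j(\ell-1)}{\ell-p_j}\Big)=\sum_j\frac{p_j}\ell\log\binom{\ell/p_j-1}{\ell-1}.$$
Now use $\binom{\ell/p}\ell=\frac1p\binom{\ell/p-1}{\ell-1}$. $\square$

From now on we fix $\ell$ and write $\varphi=\varphi_\ell$.

**Lemma 4.2.** *There are $c_1,c_2,\ldots\ge0$ such that $-t(1-t)\varphi''(t)=1-\sum_{k\ge1}c_kt^k$ for $0<t<1$. In particular, $h-\varphi$ is concave.*

*Proof.* Let $S_k(\ell)=\sum_{i=0}^{\ell-1}i^k$, with $0^0=1$. By (3) we have $-t\varphi''(t)=\sum_{k\ge0}b_kt^k$, where $b_k=(k+1)S_k(\ell)/\ell^{k+1}$. Since $b_0=1$, it suffices to show that $b_k\ge b_{k+1}$.

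Let $F(\ell)=(k+1)\ell S_k(\ell)-(k+2)S_{k+1}(\ell)$, so that $b_k-b_{k+1}=F(\ell)/\ell^{k+2}$. We have $F(0)=0$ and
$$F(\ell+1)-F(\ell)=(k+1)\sum_{i=0}^\ell i^k-\ell^{k+1}\ge0,$$
by comparison with an integral. Hence $F(\ell)\ge0$. The last assertion follows since $-t(1-t)h''(t)=1$. $\square$

### 4.2 An inequality for probability vectors

Let $\beta=\kappa_{m-1}$ if $m\ge3$, and let $\beta=\kappa_2$ if $m=2$. Define
$$\alpha=\beta+m(\kappa_m-\beta),\qquad \Phi(t)=\varphi(t)-\alpha f(t)-\beta f(1-t).$$

**Lemma 4.3.** *We have $\Phi(1/m)=0$ and $\alpha\le1$.*

*Proof.* For $j\ge2$, telescoping gives
$$\sum_{i=2}^ji\,h(1/i)=j\log j,\qquad\sum_{i=2}^ji\,\varphi(1/i)=\kappa_j\,j\log j.\tag{4}$$
Subtracting the cases $j=m$ and $j=m-1$ (the latter sums being empty if $m=2$), we get
$$(\varphi-\beta h)(1/m)=(\kappa_m-\beta)\log m=(\alpha-\beta)f(1/m).$$
Thus $\Phi(1/m)=0$.

If $m=2$ then $\alpha=\kappa_2\le1$, so let $m\ge3$. The function $h-\varphi$ is concave and vanishes at $0$ and $1$. Therefore $\psi(i)=i(h-\varphi)(1/i)$ is nonnegative and nondecreasing. Taking $j=m-1$ in (4) and using $j\log j\ge j-1$, we obtain
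$$0\le1-\beta\le\frac{(j-1)\psi(m)}{j\log j}\le\psi(m).$$
Since $\Phi(1/m)=0$ and $mf(1-1/m)\le1$, it follows that
$$(1-\alpha)\log m=\psi(m)-(1-\beta)\,mf(1-1/m)\ge0.\qquad\square$$

**Lemma 4.4.** *Every probability vector $(p_1,\dots,p_m)$ satisfies $\sum_a\Phi(p_a)\le0$.*

*Proof.* By Lemma 4.2,
$$R(t):=t(1-t)\Phi''(t)=(\alpha-1)+(\beta-\alpha)t+\sum_{k\ge1}c_kt^k.$$
This function is convex and $R(0)\le0$. So there is $t_0$ such that $\Phi$ is concave on $[0,t_0]$ and convex on $[t_0,1]$.

If two of the $p_a$ exceed $t_0$, we can move them apart, keeping their sum fixed, until one equals $t_0$. Once at most one exceeds $t_0$, we can replace the smallest $m-1$ entries by their average. Neither operation decreases $\sum_a\Phi(p_a)$. It therefore suffices to prove that
$$g(t):=\Phi(t)+(m-1)\Phi(s)\le0\quad\text{for }\frac1m\le t\le1,\qquad\text{where }s=\frac{1-t}{m-1}.$$

We have $g(1/m)=g'(1/m)=g(1)=0$, and
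$$\begin{aligned}(1-t)(1-s)g''(t)&=\frac{1-s}tR(t)+R(s)\\&=\beta-1-(1-\alpha)\frac{1-s}t+\sum_{k\ge1}c_k\big((1-s)t^{k-1}+s^k\big).\end{aligned}$$
We claim that this expression is nondecreasing in $t$. Indeed, $\alpha\le1$, and $(1-s)/t=(m-2+t)/((m-1)t)$ is nonincreasing. Also, since $s\le t\le1-s$, the derivative of $(1-s)t^{k-1}+s^k$ is
$$(k-1)(1-s)t^{k-2}+\frac{t^{k-1}-ks^{k-1}}{m-1}\ \ge\ (k-1)t^{k-1}\Big(1-\frac1{m-1}\Big)\ \ge\ 0.$$

So there is $t_1$ such that $g$ is concave on $[1/m,t_1]$ and convex on $[t_1,1]$. On the first interval $g$ lies below its tangent at $1/m$, so $g\le0$. On the second it is convex and nonpositive at both ends. $\square$

### 4.3 Proof of Theorem 1.5

We use induction on $m$. Let $p_i$ be the law of $\mathbf X_i$, and let $\mathbf S_a$ be the set of positions of the letter $a$. Given $\mathbf S_a$, the remaining positions carry a balanced word on $m-1$ letters. Hence
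$$H(\mathbf X\mid\mathbf S_a)\le\beta\sum_iH(\mathbf X_i\mid\mathbf S_a)\le\beta\sum_i\big(H(p_i)-h(p_i(a))\big).$$
The first inequality is the inductive hypothesis if $m\ge3$, and reads $0\le0$ if $m=2$. The second holds because $\mathbf S_a$ determines whether $\mathbf X_i=a$.

Add the bound on $H(\mathbf S_a)$ from Lemma 4.1, and average over $a$. This gives
$$H(\mathbf X)\le\sum_i\Big(\beta H(p_i)+\frac1m\sum_a(\varphi-\beta h)(p_i(a))\Big)=\sum_i\Big(\kappa_mH(p_i)+\frac1m\sum_a\Phi(p_i(a))\Big).$$
Lemma 4.4 completes the proof. $\square$

**Corollary 4.5.** *Any jointly distributed balanced words $\mathbf X,\mathbf X'\in[m]^{m\ell}$ satisfy $H(\mathbf X,\mathbf X')\le\kappa_m\sum_iH(\mathbf X_i,\mathbf X_i')$.*

*Proof.* Apply Theorem 1.5 to $\mathbf X$, and to $\mathbf X'$ given $\mathbf X$. Then use $H(\mathbf X_i'\mid\mathbf X)\le H(\mathbf X_i'\mid\mathbf X_i)$. $\square$

## 5 Counting pairs of decompositions

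In this section we prove Lemma 3.1. Let $\Sigma=[m]^2$, let $\mathbf B$ be a uniformly random doubly balanced list, and let $\mathbf x$ be its profile. Write $\mathbf x_v=(\mathbf x_{v,\sigma})_{\sigma\in\Sigma}$, which takes $O(1)$ values. We must bound $H(\mathbf B)=H(\mathbf x)+H(\mathbf B\mid\mathbf x)$.

### 5.1 Removing correlations

We first reveal a small part of $\mathbf x$, so as to make its values on a typical $q$-set nearly independent. This is a form of the pinning argument of Montanari [17] and Raghavendra and Tan [20]. As in work of Austin and Tao [1], we condition on everything meeting a few points.

**Lemma 5.1.** *There is a function $\boldsymbol\Theta$ of $\mathbf x$ with $H(\boldsymbol\Theta)=o(N)$ such that, writing $p_v(\sigma)=\mathbb E[\mathbf x_{v,\sigma}\mid\boldsymbol\Theta]/\lambda$, we have*
$$\sum_{e,\sigma}\mathbb E\,\bigg|\,\mathbb E\Big[\prod_{v\subseteq e}\mathbf x_{v,\sigma}\,\Big|\,\boldsymbol\Theta\Big]-\lambda^K\prod_{v\subseteq e}p_v(\sigma)\bigg|=o(Q).$$

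*Proof.* Let $\boldsymbol\Theta_t=(\mathbf x_v:v\cap[t]\ne\emptyset)$. The law of $\mathbf x$ is invariant under permutations of $[n]$. So $\eta_t=H(\mathbf x_v\mid\boldsymbol\Theta_t)$ is the same for all $v$ disjoint from $[t]$. The sequence $\eta_t$ is bounded and nonincreasing, so some $t\le\sqrt n$ satisfies $\eta_t-\eta_{t+q-r}=O(n^{-1/2})$. Take $\boldsymbol\Theta=\boldsymbol\Theta_t$, which has entropy $O(n^{r-1/2})$.

The sets $e$ meeting $[t]$ contribute $o(Q)$ to the sum. Suppose that $e$ is disjoint from $[t]$, and let $v\subseteq e$. Every other $r$-subset of $e$ meets the $(q-r)$-set $e\setminus v$. By symmetry,
$$H\big(\mathbf x_v\mid\boldsymbol\Theta,(\mathbf x_u)_{u\subseteq e,\,u\ne v}\big)\ge\eta_{t+q-r}.$$
The chain rule now gives
$$\sum_{v\subseteq e}H(\mathbf x_v\mid\boldsymbol\Theta)-H\big((\mathbf x_v)_{v\subseteq e}\mid\boldsymbol\Theta\big)\le K(\eta_t-\eta_{t+q-r})=O(n^{-1/2}).$$
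The left side is the expected relative entropy of the conditional law of $(\mathbf x_v)_{v\subseteq e}$ with respect to the product of its marginals. By Pinsker's inequality, $e$ contributes $O(n^{-1/4})$ to the sum. $\square$

### 5.2 Proof of Lemma 3.1

Each $p_v$ is a probability vector on $\Sigma$, determined by $\boldsymbol\Theta$. Put
$$\bar H=\frac1N\sum_v\mathbb EH(p_v)\le2\log m,\qquad F=\sum_{v,\sigma}\mathbb E\log\mathbf x_{v,\sigma}!.$$

**The entropy of the profile.** Given $\mathbf x$, let $\boldsymbol\omega_v\in\Sigma^\lambda$ be a uniformly random word with letter counts $\mathbf x_v$. This is a pair of balanced words, and given $\boldsymbol\Theta$ each of its letters has law $p_v$. By Corollary 4.5,
$$H(\mathbf x_v\mid\boldsymbol\Theta)+\log\lambda!-\sum_\sigma\mathbb E\log\mathbf x_{v,\sigma}!=H(\boldsymbol\omega_v\mid\boldsymbol\Theta)\le\kappa_m\lambda\,\mathbb EH(p_v).$$
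Summing over $v$, and using $\lambda N=KM$ and $H(\boldsymbol\Theta)=o(N)$, we get
$$H(\mathbf x)\le K\kappa_mM\bar H-N\log\lambda!+F+o(N).\tag{5}$$

**The entropy given the profile.** Fix $\varepsilon\in(0,1)$. Given $\mathbf x$, the list $\mathbf B$ is exchangeable. We apply Lemma 2.3 to it with the weights
$$w(e,\sigma)=\prod_{v\subseteq e}(p_v(\sigma)+\varepsilon)^{-(K-1)/K}.$$
These are determined by $\boldsymbol\Theta$, and are bounded above and below in terms of $\varepsilon$. By Lemma 5.1 and the AM–GM inequality,
$$\mathbb EW\le\lambda^K\,\mathbb E\sum_e\sum_\sigma\prod_{v\subseteq e}p_v(\sigma)^{1/K}+o(Q)\le(1+o(1))\lambda^KQ.$$
Moreover, since $p\log(p+\varepsilon)\le p\log p+\varepsilon$,
$$-\mathbb E\sum_j\log w(\mathbf B_j)=\frac{K-1}K\,\lambda\,\mathbb E\sum_{v,\sigma}p_v(\sigma)\log(p_v(\sigma)+\varepsilon)\le-(K-1)M\bar H+O(\varepsilon N).$$
Averaging Lemma 2.3 over $\mathbf x$ and using $\mathbb E\log W\le\log\mathbb EW$, we obtain
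$$H(\mathbf B\mid\mathbf x)\le M\log(\lambda^KQ)-KM-F-(K-1)M\bar H+O(\varepsilon N)+o(N).\tag{6}$$

Adding (5) and (6) gives
$$H(\mathbf B)\le L+\gamma M\bar H+O(\varepsilon N)+o(N).$$
Since $\gamma\ge0$, $\bar H\le2\log m$ and $\varepsilon$ is arbitrary, the lemma follows. $\square$

## 6 Exact decompositions of random regular hypergraphs

In this section we prove Theorem 1.4, so $r=1$ and $K=q\ge3$. The case $\gamma<0$ is contained in Theorem 1.2.

The case $\gamma=0$ does not occur. Indeed, by Bertrand's postulate there is a prime in $(\lambda/2,\lambda]$, and it divides $\lambda!/(\ell!)^m$ exactly once. Equality in (1) would then force $q-1$ to divide $q$.

So assume $\gamma>0$, that is, $\kappa_m>1-1/q$. The last letter of a balanced word is determined by the others, so $\kappa_m\le1-1/\lambda$. Hence $\lambda>q$.

We use the small subgraph conditioning method of Robinson and Wormald, in Janson's form [12, Theorem 9.12].

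**Theorem 6.1.** *Let $\mu_j>0$ and $\theta_j\ge-1$ satisfy $\sum_j\mu_j\theta_j^2<\infty$. Let $\mathbf Y\ge0$ and $\mathbf Z_1,\mathbf Z_2,\dots$ be integer-valued random variables depending on $n$, with $\mathbb E\mathbf Y>0$. Suppose that:*

1. *the $\mathbf Z_j$ converge jointly to independent Poisson variables $Z_j$ with means $\mu_j$;*
2. *under the measure with density $\mathbf Y/\mathbb E\mathbf Y$, they converge jointly to independent Poisson variables with means $\mu_j(1+\theta_j)$;*
3. *$\mathbb E\mathbf Y^2/(\mathbb E\mathbf Y)^2\to\exp\big(\sum_j\mu_j\theta_j^2\big)$.*

*Then, jointly with the convergence in 1, $\mathbf Y/\mathbb E\mathbf Y$ converges in distribution to $\prod_j(1+\theta_j)^{Z_j}e^{-\mu_j\theta_j}$. This limit is almost surely positive on the event that $Z_j=0$ whenever $\theta_j=-1$.*

We work in the configuration model. There are $n$ vertices with $\lambda$ points each, and $M$ labelled edges with $q$ slots each. Points are matched to slots uniformly at random. Let $\mathbf Y$ count the colourings of the edges by $[m]$ which induce a balanced word at every vertex. Let $\mathbf Z_j$ count cycles of length $2j$ in the vertex–edge incidence multigraph. Put
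$$\mu_j=\frac{(q-1)^j(\lambda-1)^j}{2j},\qquad\theta_j=(m-1)\Big(\frac{-1}{\lambda-1}\Big)^j,\qquad d=(m-1)^2.$$
Since $\lambda>q$, we have
$$\exp\Big(\sum_j\mu_j\theta_j^2\Big)=\Big(\frac{\lambda-1}{\lambda-q}\Big)^{d/2}.\tag{7}$$

### 6.1 Short cycles

Condition 1 is the standard Poisson limit for short cycles in the configuration model.

Up to relabelling, the measure in condition 2 is generated as follows. Give each colour to $\ell$ points of each vertex and to $\ell n/q$ edges. Then match points to slots uniformly within each colour.

A vertex has $\ell(\ell-\mathbf 1_{a=b})$ ordered pairs of distinct points with colours $(a,b)$. The edges of one colour contain $\ell n(q-1)$ ordered pairs of distinct slots lying in a common edge. Any fixed number $k$ of disjoint, colour-respecting point–slot pairs are all matched with probability $(1+o(1))(\ell n)^{-k}$. Writing $J$ for the $m\times m$ all-ones matrix, we find that the mean of $\mathbf Z_j$ tends to
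$$\frac{(q-1)^j}{2j}\operatorname{tr}\big((\ell J-I)^j\big)=\frac{(q-1)^j}{2j}\big((\lambda-1)^j+(m-1)(-1)^j\big)=\mu_j(1+\theta_j).$$
This count factorises over vertex-disjoint cycles. A union of cycles that are not all disjoint has more edges than vertices, so such unions contribute $O(1/n)$ to each joint factorial moment. Condition 2 follows by the method of moments.

### 6.2 The second moment

For $t$ divisible by $m$, let $b(t)$ be the number of balanced words in $[m]^t$. The *overlap* of two words is the $m\times m$ matrix counting the positions that carry each pair of letters. Let $\pi_t$ be the law of the overlap of two independent uniform balanced words of length $t$. Let $\mathbf T$ be a sum of $n$ independent matrices with law $\pi_\lambda$.

Every colouring counted by $\mathbf Y$ is a balanced word of length $M$. A fixed such word induces a uniform balanced word on the $qM$ points. Hence $\mathbb E\mathbf Y=b(M)b(\lambda)^n/b(qM)$. Likewise, a pair with overlap $A$ induces a uniform pair with overlap $qA$. Therefore
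$$\frac{\mathbb E\mathbf Y^2}{(\mathbb E\mathbf Y)^2}=\sum_A\pi_M(A)\,\frac{\Pr(\mathbf T=qA)}{\pi_{qM}(qA)},\tag{8}$$
where $A$ ranges over nonnegative integer matrices with all row and column sums $M/m$. Write
$$A=\frac M{m^2}J+\frac{\sqrt M}m\,y,\qquad D(A)=2\log m-H(A/M),$$
and let $|y|$ denote the Euclidean norm.

**Large $|y|$.** Consider a uniformly random pair of colourings of the points that are balanced at each vertex and have total overlap $qA$. By subadditivity over vertices, Corollary 4.5 and concavity, its entropy is at most $\kappa_mqM\,H(A/M)$. Since $\log b(\lambda)^n=\kappa_mqM\log m$, this gives
$$\Pr(\mathbf T=qA)\le e^{-\kappa_mqMD(A)}.$$
By Stirling's formula, $\pi_M(A)$ and $\pi_{qM}(qA)$ are within polynomial factors of $e^{-MD(A)}$ and $e^{-qMD(A)}$. So each summand in (8) is at most $n^{O(1)}e^{-\gamma MD(A)}$. Pinsker's inequality gives $MD(A)=\Omega(|y|^2)$. Thus the terms with $|y|>\log n$ contribute $o(1)$.

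**Small $|y|$.** The matrices with zero row and column sums form a space of dimension $d$. On this space $\pi_\lambda$ has covariance $\lambda^2/((\lambda-1)m^2)$ times the identity, by the variance formula for a linear statistic of a random permutation. Differences of matrices in the support of $\pi_\lambda$ include all matrices supported on a $2\times2$ submatrix $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. They therefore generate all the integer points of the space.

We apply Stirling's formula to $\pi_M$ and $\pi_{qM}$. To $\mathbf T$ we apply the local limit theorem for bounded lattice variables, which has relative error $o(1)$ at deviations $o(n^{2/3})$. Uniformly for $|y|\le\log n$,
$$\begin{aligned}\pi_M(A)&\sim c\,M^{-d/2}e^{-|y|^2/2},\\ \pi_{qM}(qA)&\sim c\,(qM)^{-d/2}e^{-q|y|^2/2},\\ \Pr(\mathbf T=qA)&\sim c\,\Big(\frac{qM\lambda}{\lambda-1}\Big)^{-d/2}e^{-q(\lambda-1)|y|^2/(2\lambda)}.\end{aligned}$$
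The normalising constant $c=c(m)$ is the same in each line, since all three laws live on translates of one lattice. So, with $\mathbf y$ a standard Gaussian vector in $\mathbb R^d$, the sum (8) converges to
$$\Big(\frac{\lambda-1}\lambda\Big)^{d/2}\,\mathbb E\,e^{q|\mathbf y|^2/(2\lambda)}=\Big(\frac{\lambda-1}{\lambda-q}\Big)^{d/2}.$$
By (7), condition 3 holds.

### 6.3 Proof of Theorem 1.4

As $q\ge3$, repeated edges occur with probability $o(1)$. So the event that the configuration gives a simple hypergraph differs from $\{\mathbf Z_1=0\}$ by an event of probability $o(1)$, and its probability is bounded away from zero. Conditioned on it, we obtain $\mathbf G$.

We have $\theta_j>-1$ for all $j\ge2$. By Theorem 6.1, conditioned on simplicity, $\mathbf Y/\mathbb E\mathbf Y$ converges to an almost surely positive limit. In particular, $\mathbf G$ a.a.s. decomposes.

The ratio $\mathbf Y/\mathbb E\mathbf Y$ is also bounded in $L^2$. Hence the law of $\mathbf G$ is contiguous to the law obtained by weighting each hypergraph by its number of ordered decompositions. The latter is exactly the law of the edge-disjoint union in the statement. $\square$

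## 7 Concluding remarks

The main remaining problem is to remove the error term from Theorem 1.2.

**Conjecture 7.1.** *Fix $q\ge3$. If $r'<r$, or if $r'=r$ and (1) holds, then almost every $(q,r,\lambda)$-design of admissible order decomposes into $(q,r',\lambda')$-designs.*

Theorem 1.2 shows that no other parameters are possible, and Theorem 1.4 proves the conjecture for $r=1$. Hou and Zhang [11] proved it for $\lambda=r'=\lambda'=1$ and $q<2r$. For $r'\ge2$, an exact decomposition induces a decomposition of the blocks through each point. An obstruction at one point is invisible to estimates with error $e^{o(n^r)}$, so much finer information about random designs seems necessary.

It would also be interesting to treat decompositions into designs of unequal indices $\lambda_1,\dots,\lambda_m$. Every way of merging the parts then gives a necessary first moment condition. We do not know whether these conditions together suffice for an almost-decomposition.

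Finally, our proofs are not constructive. Is there an efficient algorithm that almost decomposes a random triple system of index $12$?
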